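\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem*{notation}{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\ZZ{{\mathbb Z}}
\def\QQ{{\mathbb Q}}
\def\CC{{\mathbb C}}
\def\TT{{\mathbb T}}
\def\PP{{\mathbb P}}
\def\D{{\mathfrak D}}
\def\EE{{\mathscr E}}
\def\hc{{\mathscr C}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\spec}{Spec}

\title[Intersection cohomology in complexity one by doubling]
{Intersection cohomology of contraction-free\\ $\TT$-varieties by doubling a fan}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the formula of Agustin Vicente and Langlois for the intersection cohomology Betti numbers of a projective, or merely complete, contraction-free variety with a torus action of complexity one. The formula is deduced from the classical toric one using only the Mayer--Vietoris sequence and the K\"unneth formula. The main step is to glue the fan of a special fiber to its mirror image.
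\end{abstract}
\thanks{\emph{2020 Mathematics Subject Classification} 32S60, 14L30, 14M25.}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

This article concerns the rational intersection cohomology of complete normal complex varieties on which an algebraic torus $\TT$ acts effectively with general orbits of codimension one.

Such a variety $X$ is called a complete \emph{$\TT$-variety of complexity one}. Its invariant rational functions form the function field of a smooth projective curve $Y$, and $X$ is \emph{contraction-free} when the resulting rational map $\pi:X\dashrightarrow Y$ is a morphism. In the language of Altmann, Hausen and S\"u\ss\ \cite{AH06,AHS08}, one writes $X=X(\EE)$ for a divisorial fan $\EE$ on $Y$.

The model for the subject is the toric case. If $\Lambda$ is a complete fan, then the intersection cohomology Poincar\'e polynomial of the toric variety $X_\Lambda$ is $P_{X_\Lambda}(t)=h(\Lambda;t^2)$, where $h$ is Stanley's $h$-polynomial \cite{Sta87,DL91,Fie91}. Agustin Vicente and Langlois found the analogue in complexity one. It involves the fan $\Sigma$ of the general fiber of $\pi$, the finite set $\supp(\EE)\subseteq Y$ of special points, and a complete fan $\EE_y$ for each special point $y$ (see Section~\ref{prelimT}).

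\begin{theorem*}
Let $X(\EE)$ be a complete contraction-free $\TT$-variety of complexity one over a curve of genus $g$, and suppose that $\supp(\EE)$ has $r$ elements. Then
$$P_{X(\EE)}(t)=\bigl((1-r)t^2+2gt+1-r\bigr)\,h(\Sigma;t^2)+\sum_{y\in\supp(\EE)}h(\EE_y;t^2).$$
\end{theorem*}

For projective $X(\EE)$, the fans $\Sigma$ and $\EE_y$ are the normal fans of polytopes $Q(\EE)$ and $Q_y(\EE)$, and this is the main theorem of \cite{AL18}. The complete case is \cite[Theorem~5.1]{AL21}. It is the starting point for the treatment of arbitrary complete $\TT$-varieties of complexity one in \cite{AL21,ABL}. See also \cite{LLM20} for the $\QQ$-factorial case.

The proof in \cite{AL18} has four steps. The simplicial case is computed with Hodge--Deligne polynomials. A projective simplicial subdivision of $\EE$ is constructed. The decomposition theorem \cite{BBD82} for this subdivision is made explicit, by transporting the toric results of \cite{CMM18} along \'etale charts. Finally, the multiplicities are eliminated by an induction on the dimension. A second route, through the stratified multiplicative property of Cappell, Maxim and Shaneson (see \cite{CMS08}), is suggested in the introduction of \cite{AL18}; it rests on mixed Hodge modules.

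We use none of these steps. Topologically, $X(\EE)$ is obtained from $Y\times X_\Sigma$ by replacing a tube around each special fiber with an open piece $W_y$ of a toric variety. The Mayer--Vietoris sequence computes the effect of this replacement once we know which classes on the collar of $W_y$ extend to $W_y$. Our observation is that two copies of $W_y$, glued along the collar, form a complete toric variety. This variety has no odd intersection cohomology, and it follows at once that the classes which extend are those of even degree (Proposition~\ref{double}).

The only deep result that we quote is therefore the toric formula, whose own proofs use the hard Lefschetz theorem or weights. It is also quoted in \cite{AL18}, and it is equivalent to the case $r=0$ of the theorem.

Several ingredients have a history. The toric local model of Lemma~\ref{model} goes back to Mumford \cite[Chapter~IV]{KKMS73} and is used in \cite{AL18}; we prove it from the definitions. Doubling is a standard device in the topology of manifolds with boundary. The conclusions of Proposition~\ref{double} are instances of two general results: odd vanishing for quasi-convex fans \cite{BBFK02}, and the local invariant cycle theorem (see \cite[Section~6.2]{BBD82} and \cite[Section~5]{KL21}). Doubling the fan makes both of them unnecessary here.

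Section~\ref{prelim} fixes the notation and lists the results that we quote. Section~\ref{local} studies the neighborhood of a special fiber, and Section~\ref{global} proves the theorem.

\begin{notation}
Varieties are complex, integral and separated. We write $M$ and $N$ for the lattices of characters and of one-parameter subgroups of $\TT$, and $\chi^m$ for the character given by $m\in M$. Cones and fans are rational, and $X_\Lambda$ is the toric variety of a cone or fan $\Lambda$. We fix the disc and the annulus
$$\Delta=\{z\in\CC \mid |z|<2\},\qquad A=\{z\in\CC\mid 1/2<|z|<2\}.$$
\end{notation}

\section{Preliminaries}\label{prelim}

\subsection{Preliminaries on $\TT$-varieties}\label{prelimT}

Throughout, $X=X(\EE)$ is a complete contraction-free $\TT$-variety of complexity one with quotient $\pi:X\to Y$. We recall the part of the description of \cite{AH06,AHS08} that we need.

The divisorial fan $\EE$ is a finite set of polyhedral divisors $\D^i=\sum_{y\in Y_i}\D^i_y\cdot[y]$. Here $Y_i$ is a dense open subset of $Y$, which is affine because $X$ is contraction-free. The coefficients $\D^i_y$ are polyhedra in $N_\QQ$ with a common strongly convex tail cone $\sigma_i$, and almost all of them are equal to $\sigma_i$. For $m\in\sigma_i^\vee$ put $\D^i(m)=\sum_{y\in Y_i}\min\langle m,\D^i_y\rangle\cdot[y]$. The variety $X$ has function field $K=\CC(Y\times\TT)$ and is covered by the affine charts
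$$X(\D^i)=\spec\bigoplus_{m\in\sigma_i^\vee\cap M}H^0\bigl(Y_i,\mathcal O(\lfloor\D^i(m)\rfloor)\bigr)\,\chi^m .$$

The cones $\sigma_i$ generate a fan $\Sigma$, and we put $F=X_\Sigma$. For fixed $y\in Y$, the polyhedra $\D^i_y$ with $y\in Y_i$ and their faces form a polyhedral complex. It covers $N_\QQ$ since $X$ is complete \cite[Theorem~7.5]{AHS08}. The \emph{support} $S=\supp(\EE)$ is the finite set of points $y$ at which this complex is not $\Sigma$.

For $y\in Y_i$, let $\hc^i_y\subseteq N_\QQ\oplus\QQ$ be the cone generated by $\sigma_i\times\{0\}$ and $\D^i_y\times\{1\}$. For fixed $y$ these cones generate a fan $\EE_y^+$. Its support is closed and contains $N_\QQ\times\QQ_{>0}$, so it is the half-space $N_\QQ\times\QQ_{\geq0}$. Hence the cones $\sigma_i$ with $y\in Y_i$ generate a complete subfan of $\Sigma$, which can only be $\Sigma$ itself. Thus $\Sigma$ is complete, and
\begin{equation}\label{boundary}
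\text{the cones of $\EE_y^+$ lying in $N_\QQ\times\{0\}$ are those of $\Sigma$.}
\end{equation}
Adding to $\EE_y^+$ the cones $\sigma\times\QQ_{\leq0}$, for $\sigma\in\Sigma$, gives the complete fan $\EE_y$.

The projection $N\oplus\ZZ\to\ZZ$ defines a toric morphism $p_y:X_{\EE_y}\to\PP^1$, and by construction
\begin{equation}\label{halves}
p_y^{-1}(\CC)=X_{\EE_y^+},\qquad p_y^{-1}(\PP^1\setminus\{0\})=(\PP^1\setminus\{0\})\times F.
\end{equation}
We set $W_y=p_y^{-1}(\Delta)$. It contains $A\times F$ as an open subset.

\subsection{Preliminaries on intersection cohomology}\label{prelimIH}

Let $Z$ be a Euclidean open subset of a variety. We write $IH^k(Z)$ for its intersection cohomology with rational coefficients and middle perversity, graded so that $IH^k(Z)=H^k(Z;\QQ)$ when $Z$ is smooth. When these spaces have finite dimension, as they do for a variety, we put $b_k(Z)=\dim IH^k(Z)$ and $P_Z(t)=\sum_k b_k(Z)t^k$. We use three standard properties (see \cite{GM83}, or \cite{Fri20} for a treatment without sheaves).
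\begin{itemize}
\item[(a)] $IH^*$ is a contravariant functor for holomorphic open embeddings, and it takes finite disjoint unions to direct sums.
\item[(b)] (Mayer--Vietoris.) For an open cover $Z=U\cup W$ there is a long exact sequence
$$IH^k(Z)\to IH^k(U)\oplus IH^k(W)\to IH^k(U\cap W)\to IH^{k+1}(Z),$$
whose middle arrow is the difference of the restrictions.
\item[(c)] (K\"unneth.) If $B$ is an open subset of a compact Riemann surface and has finite Betti numbers, then $IH^*(B\times F)\simeq H^*(B;\QQ)\otimes IH^*(F)$, naturally in $B$.
\end{itemize}

Stanley's polynomials \cite{Sta87} are defined as follows. Put $g_{\{0\}}(t)=1$. For a strongly convex cone $\sigma$ of dimension $d>0$, let $g_\sigma(t)$ be the part of degree less than $d/2$ of $-\sum_\tau g_\tau(t)(t-1)^{d-\dim\tau}$, where $\tau$ runs over the proper faces of $\sigma$. For a complete fan $\Lambda$ of dimension $n$, put
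$$h(\Lambda;t)=\sum_{\sigma\in\Lambda}g_\sigma(t)\,(t-1)^{n-\dim\sigma}.$$

\begin{theorem}[\cite{Sta87,DL91,Fie91}, see also \cite{BBFK02}]\label{toric}
For every complete fan $\Lambda$ one has $P_{X_\Lambda}(t)=h(\Lambda;t^2)$. In particular, $IH^k(X_\Lambda)=0$ for odd $k$.
\end{theorem}

If $\Lambda$ is the normal fan of a polytope $Q$, we also write $h(Q;t)$ for $h(\Lambda;t)$, so that $P_{X_\Lambda}(t)=h(Q;t^2)$ as in \cite{AL18}. In Stanley's convention this polynomial is attached to the polar of $Q$.

\section{Neighborhoods of the special fibers}\label{local}

\subsection{The toric model}

We first check that $X$ is assembled from a product and the spaces $W_y$.

\begin{lemma}\label{model}
There is an identification $\pi^{-1}(Y\setminus S)=(Y\setminus S)\times F$ over $Y\setminus S$ with the following property. The points $y\in S$ have disjoint Euclidean neighborhoods $\Delta_y$, with biholomorphisms $z_y:\Delta_y\to\Delta$ sending $y$ to $0$, such that
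$$z_y\times\mathrm{id}:(\Delta_y\setminus\{y\})\times F\to(\Delta\setminus\{0\})\times F$$
extends to a biholomorphism $\pi^{-1}(\Delta_y)\to W_y$.
\end{lemma}

\begin{proof}
Let $y$ be any point of $Y$ and let $z\in\CC(Y)$ have a simple zero at $y$. Choose an affine neighborhood $V$ of $y$ such that $z$ is a unit on $V\setminus\{y\}$, and such that $y'\in Y_i$ and $\D^i_{y'}=\sigma_i$ for all $y'\in V\setminus\{y\}$ and all $i$. We claim that
\begin{equation}\label{basechange}
\pi^{-1}(V)=V\times_{\CC}X_{\EE_y^+}
\end{equation}
as varieties with function field $K$, the fiber product being taken along $z$ and $p_y$. By separatedness, a point of either side is determined by its local ring in $K$, so it is enough to compare affine charts.

Suppose that $y\in Y_i$, and put $k(m)=-\lfloor\min\langle m,\D^i_y\rangle\rfloor$. A pair $(m,k)\in M\oplus\ZZ$ lies in $(\hc^i_y)^\vee$ exactly when $m\in\sigma_i^\vee$ and $k\geq k(m)$. So the part of $X(\D^i)$ over $V$ has coordinate ring
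$$\bigoplus_{m\in\sigma_i^\vee\cap M}\CC[V]\,z^{k(m)}\chi^m=\CC[V]\otimes_{\CC[z]}\CC\bigl[(\hc^i_y)^\vee\cap(M\oplus\ZZ)\bigr].$$
These charts cover the right-hand side of \eqref{basechange}. They also cover the left-hand side: if $y\notin Y_j$, then the part of $X(\D^j)$ over $V$ is $(V\setminus\{y\})\times X_{\sigma_j}$, which lies in one of them by \eqref{boundary}. This proves \eqref{basechange}.

If $y\notin S$, then $X_{\EE_y^+}=\CC\times F$ and \eqref{basechange} reads $\pi^{-1}(V)=V\times F$. These identifications glue, since they all induce the identity of $K$. If $y\in S$, multiply $z$ by a large constant, so that it maps a small neighborhood $\Delta_y\subseteq V$ of $y$ biholomorphically onto $\Delta$, and call it $z_y$. Then \eqref{basechange} identifies $\pi^{-1}(\Delta_y)$ with $W_y$. Away from the fiber over $y$ this identification is $z_y\times\mathrm{id}$, again because \eqref{basechange} induces the identity of $K$.
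\end{proof}

\subsection{Doubling the fan}

By Theorem~\ref{toric}, $IH^*(F)$ is concentrated in even degrees. The K\"unneth formula therefore gives
\begin{equation}\label{collar}
IH^k(A\times F)=
\begin{cases}
H^0(A)\otimes IH^k(F)&\text{if $k$ is even,}\\
H^1(A)\otimes IH^{k-1}(F)&\text{if $k$ is odd.}
\end{cases}
\end{equation}
In particular, the image of $IH^*(\Delta\times F)$ in $IH^*(A\times F)$ is the part of even degree. The key point is that $W_y$ behaves in the same way.

\begin{proposition}\label{double}
The space $IH^*(W_y)$ is finite-dimensional and vanishes in odd degrees. The image of the restriction $\rho:IH^*(W_y)\to IH^*(A\times F)$ is the part of even degree.
\end{proposition}

\begin{proof}
The fan $\EE_y^+$ and its image under the reflection $(v,s)\mapsto(v,-s)$ of $N_\QQ\oplus\QQ$ fill opposite half-spaces and share the subfan $\Sigma$ along the boundary. So their union is a complete fan. Let $D$ be its toric variety and $q:D\to\PP^1$ the toric projection. The reflection induces an involution $\iota$ of $D$ with $q\circ\iota=1/q$, given on $q^{-1}(\CC^*)=\CC^*\times F$ by $\iota(z,x)=(1/z,x)$. Since $W_y=q^{-1}(\Delta)$, we have
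$$D=W_y\cup\iota(W_y),\qquad W_y\cap\iota(W_y)=A\times F.$$

The map $z\mapsto1/z$ acts by $1$ on $H^0(A)$ and by $-1$ on $H^1(A)$. By \eqref{collar}, $\iota$ thus acts on $IH^k(A\times F)$ by $(-1)^k$. If we identify $\iota(W_y)$ with $W_y$ by means of $\iota$, the Mayer--Vietoris sequence becomes
$$IH^k(D)\to IH^k(W_y)\oplus IH^k(W_y)\xrightarrow{\ \delta\ }IH^k(A\times F)\to IH^{k+1}(D),$$
$$\delta(a,b)=\rho\bigl(a-(-1)^kb\bigr).$$
This shows that $IH^k(W_y)$ has finite dimension. By Theorem~\ref{toric}, $D$ has no intersection cohomology in odd degrees. For odd $k$, the map $\delta$ is therefore injective. As $\delta(a,-a)=0$ for every $a$, we get $IH^k(W_y)=0$. For even $k$, the map $\delta$ is surjective, and hence so is $\rho$.
\end{proof}

\begin{remark}
If $\varphi$ is a strictly convex piecewise linear function on $\EE_y$, then $\varphi(v,|s|)+c|s|$ is one on the doubled fan for large $c$. So for projective $X$ we need Theorem~\ref{toric} only for projective toric varieties.
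\end{remark}

\section{Calculation of the Poincar\'e polynomial}\label{global}

We record how Betti numbers change when one member of an open cover is exchanged for another.

\begin{lemma}\label{exchange}
Let $Z=U\cup W$ and $Z'=U\cup W'$ be Euclidean open covers of two varieties, with a common member $U$, such that $U\cap W$ and $U\cap W'$ are the same subset $L$ of $U$. Suppose that all these spaces have finite-dimensional intersection cohomology, and that $IH^*(W)$ and $IH^*(W')$ have the same image in $IH^*(L)$. Then
$$P_Z-P_{Z'}=P_W-P_{W'}.$$
\end{lemma}

\begin{proof}
Let $e_k$ be the dimension of the sum of the images of $IH^k(U)$ and $IH^k(W)$ in $IH^k(L)$. The Mayer--Vietoris sequence gives
$$b_k(Z)=\bigl(b_k(U)+b_k(W)-e_k\bigr)+\bigl(b_{k-1}(L)-e_{k-1}\bigr).$$
The same equality holds for $Z'$ and $W'$, with the same numbers $e_k$. Subtract one from the other.
\end{proof}

We can now prove the theorem stated in the introduction.

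\begin{theorem}\label{main}
Let $X=X(\EE)$ be a complete contraction-free $\TT$-variety of complexity one over a curve $Y$ of genus $g$, and suppose that $S=\supp(\EE)$ has $r$ elements. Then
$$P_X(t)=\bigl((1-r)t^2+2gt+1-r\bigr)\,h(\Sigma;t^2)+\sum_{y\in S}h(\EE_y;t^2).$$
For projective $X$, the $h$-polynomials on the right are $h(Q(\EE);t^2)$ and $h(Q_y(\EE);t^2)$. If $X$ is rational, then $IH^k(X)=0$ for all odd $k$.
\end{theorem}

\begin{proof}
Take the discs $\Delta_y$ of Lemma~\ref{model}. Let $B$ be the complement in $Y$ of the closed discs $\{|z_y|\leq1/2\}\subseteq\Delta_y$, for $y\in S$, and let $U=B\times F$. By Lemma~\ref{model} we have open covers
$$X=U\cup\bigsqcup_{y\in S}W_y,\qquad Y\times F=U\cup\bigsqcup_{y\in S}(\Delta\times F),$$
with the same overlap $L=\bigsqcup_{y\in S}(A\times F)$. By \eqref{collar} and Proposition~\ref{double}, the spaces $IH^*(W_y)$ and $IH^*(\Delta\times F)$ have the same image in $IH^*(A\times F)$. Lemma~\ref{exchange} and the K\"unneth formula give
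\begin{equation}\label{first}
P_X-(t^2+2gt+1)P_F=\sum_{y\in S}\bigl(P_{W_y}-P_F\bigr).
\end{equation}

Now fix $y\in S$ and take instead $U=(\PP^1\setminus\{|z|\leq1/2\})\times F$. By \eqref{halves} we have $X_{\EE_y}=U\cup W_y$ and $\PP^1\times F=U\cup(\Delta\times F)$, with overlap $A\times F$. The same lemma gives
\begin{equation}\label{second}
P_{X_{\EE_y}}-(t^2+1)P_F=P_{W_y}-P_F.
\end{equation}
Substituting \eqref{second} into \eqref{first}, we obtain
$$P_X=\bigl(t^2+2gt+1-r(t^2+1)\bigr)P_F+\sum_{y\in S}P_{X_{\EE_y}}.$$
Theorem~\ref{toric}, applied to $\Sigma$ and to the fans $\EE_y$, turns this into the required formula. Finally, if $X$ is rational, then $Y$ is unirational, so $g=0$ and only even powers of $t$ occur.
\end{proof}

\end{document}
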